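# A capacity criterion for the modified logarithmic Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition for a birth–death chain to satisfy the modified logarithmic Sobolev inequality (MLSI), and we compute the optimal constant up to a universal factor. This follows from a Maz'ya-type capacity characterization of the MLSI constant. The characterization holds for all jump processes, reversible or not, and also for strong data processing and entropy factorization constants. It implies that a defective MLSI can be tightened. We also characterize the $p$-log-Sobolev inequalities on $\mathbb N$ for every $p\in(0,1]$, settling a problem left open by Polaczyk.

## 1. Introduction

### 1.1 The problem and earlier results

Let $\pi$ be a positive probability measure on an interval $X\subset\mathbb Z$, and let $c_n>0$ be the conductance of the edge $\{n-1,n\}$. For a birth–death chain with reversible measure $\pi$, this is $\pi_n$ times the death rate at $n$. Put

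$$\mathcal E(f,g)=\sum_n c_n(f_n-f_{n-1})(g_n-g_{n-1}),\qquad \bar\pi_n=\pi[n,\infty),\qquad \operatorname{Ent}f=\pi\Big(f\log\frac f{\pi f}\Big).$$

The MLSI is the inequality $\operatorname{Ent}f\le C\,\mathcal E(f,\log f)$. It expresses exponential decay of relative entropy at rate $1/C$ [BT], and lies between the Poincaré and log-Sobolev inequalities.

Those two inequalities have explicit criteria, due to Miclo [Mi1], following Muckenhoupt and Bobkov–Götze [BG]. On $\mathbb N=\{0,1,\dots\}$ they are, respectively,

$$\sup_n\bar\pi_n\sum_{j\le n}c_j^{-1}<\infty,\qquad \sup_n\bar\pi_n\log(1/\bar\pi_n)\sum_{j\le n}c_j^{-1}<\infty .$$

For the MLSI only partial results were known.

- Chen's table of ten criteria for birth–death processes [Ch, Table 4.2] has no entry for exponential convergence in entropy.
- Caputo, Dai Pra and Posta [CDP, §3] pointed out the absence of a criterion. They gave sufficient conditions for monotone rates and for perturbations of them.
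- Polaczyk [Po] treated unit birth rates. He showed that the Poincaré inequality together with $\log(2/\bar\pi_n)=O((\theta_n-1)\log\theta_n)$, where $\theta_n=\bar\pi_{n-1}/\bar\pi_n$, is sufficient. He also proved a different necessary condition, and analogues for the $p$-log-Sobolev inequalities of [MOS]. He states that a full characterization for $p\in(0,1]$ remains open. The MLSI is the case $p=1$.

For general reversible chains, classical capacities determine the Poincaré and log-Sobolev constants up to universal factors [Ma, BR1, SS]. Through [STY], they determine the MLSI constant only up to the logarithm of the inverse of the smallest transition probability.

### 1.2 Results

Write $\ell(x)=\log(1+1/x)$ and $\Phi(x)=x\ell(x)$. The function $\ell$ decreases and $\Phi$ increases. We have not optimized numerical constants.

**Theorem 1 (birth–death chains).** Consider the recursion

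$$\kappa_n=c_n\log\Big(1+\frac{\kappa_{n-1}}{c_n}\Big).\tag{1}$$

**(a)** Let $X=\mathbb N$ and $\kappa_0=1$. The MLSI holds if and only if

$$\sup_{n\ge1}\frac{\bar\pi_n\log(1/\bar\pi_n)}{\kappa_n}<\infty .$$

**(b)** Let $X$ be any interval and $m$ a median of $\pi$. Put $S_n=\sum_{j=m+1}^nc_j^{-1}$ and $\delta_+=\sup_{n>m}\bar\pi_nS_n$. Start (1) from $\kappa_m=1/\delta_+$, and let

$$M_+=\sup_{n>m}\Phi(\bar\pi_n)/\kappa_n .$$

Here $M_+=\infty$ if $\delta_+=\infty$, and $M_+=0$ if $m=\max X$. Define $M_-$ by reflection and put $M=\max(M_+,M_-)$. The optimal MLSI constant satisfies

$$M/6\le C_{\rm ent}\le3500\,M .$$

We now describe the general setting. Let $(X,\pi)$ be a probability space, and let $\mathcal F$ be the set of measurable positive functions that are bounded above and away from zero. Put

$$D(a|b)=a\log(a/b)-a+b .$$

For any probability measure $\nu$ we have $\operatorname{Ent}_\nu f=\min_{b>0}\nu(D(f|b))$, with the minimum at $b=\nu f$. An *entropic form* $I$ and its quadratic form $Q$ are given by

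$$I(f)=\int D(f(x)|f(y))\,J(dx,dy)+\int\operatorname{Ent}_{\nu_z}f\;\lambda(dz),$$

$$Q(h)=\int (h(x)-h(y))^2\,J(dx,dy)+\int\operatorname{Var}_{\nu_z}h\;\lambda(dz).$$

Here $J$ and $\lambda$ are $\sigma$-finite measures and $(\nu_z)$ is a probability kernel. Let $C_{\rm ent}$ and $C_P$ be the optimal constants in

$$\operatorname{Ent}f\le C_{\rm ent}I(f)\quad(f\in\mathcal F),\qquad \operatorname{Var}_\pi h\le C_PQ(h)\quad(h\text{ bounded}).$$

This covers three standard situations (see [CCGP] for background).

- **Continuous time.** For a chain with rates $q$ and stationary law $\pi$, take $J(x,y)=\pi(x)q(x,y)$ and $\lambda=0$. Then $I$ is the entropy production. In the reversible case $I(f)=\mathcal E(f,\log f)$ and $Q(h)=2\mathcal E(h,h)$.
- **Strong data processing.** For a Markov kernel $K$, take $J=0$, $\lambda=\pi K$, and $\nu_z$ the law of the input given the output $z$. Then $1-1/C_{\rm ent}$ and $1-1/C_P$ are the Kullback–Leibler and $\chi^2$ contraction coefficients of $(\pi,K)$.
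- **Entropy factorization.** Take the $\nu_z$ to be the conditional laws of blocks of coordinates.

For disjoint measurable sets $A,B$ with $\pi(A)>0$, call $g\in\mathcal F$ *admissible* if

$$g\ge1\text{ on }A,\qquad g\le\varepsilon_A:=\frac{\pi(A)}{1+\pi(A)}=e^{-\ell(\pi(A))}\text{ on }B .$$

Define

$$\operatorname{Cap}(A,B)=\inf_{g\text{ admissible}}I(g),\qquad \beta(B)=\sup_A\frac{\Phi(\pi(A))}{\operatorname{Cap}(A,B)},\qquad\beta=\sup_{\pi(B)\ge1/2}\beta(B).$$

**Theorem 2 (capacity criterion).** For every entropic form,

$$\beta/10\le C_{\rm ent}\le250\,\beta .$$

Moreover, $C_{\rm ent}\le250\,\beta(\{o\})$ for every measurable singleton $\{o\}$.

**Theorem 3 (tightening).** Let $s>0$ and $d\ge0$, and suppose that $\operatorname{Ent}f\le sI(f)+d\,\pi(f)$ for all $f\in\mathcal F$.

1. We have $C_{\rm ent}\le12s+350(d+1)C_P$.
2. If $d<\log2$, then $C_{\rm ent}\le C(d)\,s$, where $C(d)$ depends only on $d$. This fails for $d=\log 2$.
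3. If $I$ comes from an irreducible chain on a countable set, then $C_{\rm ent}<\infty$.

For the ordinary log-Sobolev inequality, part 1 follows from Rothaus's lemma [Ro], and part 3 goes back to [Mi2, W]. Modified gradient energies in the continuum are treated in [BK]. Erbar and Fathi [EF, §6] noted that it was unclear whether the self-tightening known in the continuum has a counterpart for the discrete MLSI.

Finally, the $p$-log-Sobolev inequality is $\operatorname{Ent}f\le CI_p(f)$, where $I_1(f)=\mathcal E(f,\log f)$ and

$$I_p(f)=\frac{p^2}{p-1}\,\mathcal E(f^{1/p},f^{1-1/p})\qquad(0<p<1).$$

Define

$$F_n(x)=\int_0^x\Big(1+\frac{u}{pc_n}\Big)^{-p}du,\qquad K_n=F_n\circ\dots\circ F_1 .\tag{2}$$

For $p=1$, $F_n$ is the map in (1).

**Theorem 4.** Let $0<p\le1$. A birth–death chain on $\mathbb N$ satisfies the $p$-log-Sobolev inequality if and only if

$$\gamma:=\inf_{n\ge1,\ 0<x\le1}\frac{K_n(x)}{\bar\pi_n\log(1+x/\bar\pi_n)}>0 .$$

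All these inequalities extend from $\mathcal F$ to positive integrable functions by truncation and Fatou's lemma.

### 1.3 The method

Maz'ya's argument cuts a function into dyadic layers $0\vee(2^{-k}f-1)\wedge1$. This fails for the MLSI, because such a layer typically has infinite entropy production.

Das, Keller and Pinchover [DKP] met a similar obstacle for $p$-Schrödinger operators on graphs. For $p<2$ their "simplified energy" is a squared gradient times a negative power of an expression involving the size of the function. Their key idea is that this energy is still compatible with *suitably chosen* normal contractions. Powers of cut-offs then suffice for Maz'ya's argument.

Entropy production has the same shape: $(a-b)\log(a/b)$ is $(a-b)^2$ divided by the logarithmic mean of $a$ and $b$. We use their idea with one addition. Our power $r$ must depend on the measure of the level set and is unbounded, so we need cut-offs whose cost is only linear in $r$.

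## 2. Contractions

The elementary bounds $(\sqrt a-\sqrt b)^2\le D(a|b)\le(a-b)^2/(2\min(a,b))$ give

$$Q(\sqrt f)\le I(f)\le\frac{Q(f)}{2\inf f}.\tag{3}$$

Taking $f=1+\epsilon h$ and letting $\epsilon\to0$ shows $C_P\le C_{\rm ent}$.

The form $Q(h)$ is an integral of $(h(x)-h(y))^2$ against a positive measure. Hence, for Lipschitz functions $\phi_k$,

$$\sum_kQ(\phi_k\circ h)\le Q(h)\qquad\text{if }\sum_k|\phi_k'|\le1\text{ a.e.}\tag{4}$$

If $h$ vanishes on a set of measure at least $1/2$, Cauchy–Schwarz gives

$$\pi(h^2)\le2\operatorname{Var}_\pi h\le2C_PQ(h).\tag{5}$$

We also use the standard entropy inequality

$$\pi(g\phi)\le\operatorname{Ent}g\qquad\text{if }\pi(e^\phi)\le1.\tag{6}$$

**Lemma 5.** Let $T_k:(0,\infty)\to(0,\infty)$ be nondecreasing and locally Lipschitz, and let $r_k>0$. Suppose that, almost everywhere,

$$uT_k'(u)\le r_kT_k(u),\qquad\sum_kT_k'(u)\le L .$$

Then $\sum_kr_k^{-1}I(T_k\circ f)\le L\,I(f)$ for all $f\in\mathcal F$.

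*Proof.* The first hypothesis gives $|\log(T_k(u)/T_k(b))|\le r_k|\log(u/b)|$. Therefore

$$D(T_k(a)|T_k(b))=\int_{a\wedge b}^{a\vee b}T_k'(u)\Big|\log\frac{T_k(u)}{T_k(b)}\Big|du\le r_k\int_{a\wedge b}^{a\vee b}T_k'(u)\Big|\log\frac ub\Big|du .$$

Summing gives $\sum_kr_k^{-1}D(T_k(a)|T_k(b))\le L\,D(a|b)$, which handles the $J$-term. For the other term, apply the same bound after using

$$\operatorname{Ent}_\nu(T_k\circ f)\le\nu\big(D(T_k\circ f\,|\,T_k(\nu f))\big).\qquad\square$$

For $r\ge1$ define the normal contraction

$$\tau_r(u)=\begin{cases}u^r/r,&0<u\le1,\\ 1/r+\min(u,2)-1,&u\ge1.\end{cases}$$

It satisfies $0\le\tau_r'\le1$ and $u\tau_r'\le r\tau_r$. Also $\tau_r\le2$ everywhere, $\tau_r\ge1$ on $[2,\infty)$, and $\tau_r(u)\le u^r$ on $(0,1]$.

Take any exponents $r_k\ge2$ and put $T_k(u)=2^k\tau_{r_k}(2^{-k}u)$. Then

$$\sum_kT_k'(u)\le\sum_{k:\,2^{-k}u<2}\min(2^{-k}u,1)\le3\quad\text{a.e.}$$

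Since $I$ is homogeneous of degree one, Lemma 5 gives our main estimate:

$$\sum_k\frac{2^k}{r_k}\,I\big(\tau_{r_k}(2^{-k}f)\big)\le3I(f).\tag{7}$$

**Lemma 6.** Let $0\le h\le1$, with $h=1$ on a set $A$ of positive measure. There is $g\in\mathcal F$, admissible for $(A,\{h=0\})$, such that $g\le2$ and

$$I(g)\le\tfrac{13}4\,\ell(\pi(A))\,Q(h).$$

*Proof.* Put $r=\ell(\pi(A))/\log2\ge1$, $u=(1+3h)/2$ and $g=\tau_r\circ u$. Then $g\ge1$ on $A$, and $g\le2^{-r}=\varepsilon_A$ on $\{h=0\}$. By Lemma 5 and (3),

$$I(g)\le rI(u)\le rQ(u)=\tfrac94rQ(h).$$

Finally, $9/\log2<13$. $\square$

For bounded $h\ge0$ and $k\in\mathbb Z$, put $h_k=0\vee(2^{-k}h-1)\wedge1$ and $v_k=\pi(h>2^k)$. By (4) and the layer-cake formula,

$$\sum_k4^kQ(h_k)\le Q(h),\qquad\pi(h^2)\le12\sum_k4^kv_{k+1}.\tag{8}$$

Suppose $h$ vanishes on $B$. Lemma 6, applied to $h_k$ and $A=\{h>2^{k+1}\}$, gives $v_{k+1}\le\frac{13}4\beta(B)Q(h_k)$. Thus

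$$\pi(h^2)\le39\,\beta(B)\,Q(h)\qquad\text{if }h\ge0\text{ and }h|_B=0.\tag{9}$$

## 3. Proof of Theorem 2

We first split the entropy at a multiple of the mean, a device also used in [BR2, Po]. Write $\log_+=\max(\log,0)$.

**Lemma 7.** Let $f\in\mathcal F$, $b=\max(1,\pi f)$ and $V=\pi((\sqrt f-1)^2)$. Then

$$\operatorname{Ent}f\le6V+\int_4^\infty\pi(f>u)\log_+\frac u{4b}\,du.\tag{10}$$

If $f\le1$ on $B$, then

$$\operatorname{Ent}f\le6V+12\beta(B)I(f).\tag{11}$$

*Proof.* We claim that

$$D(a|b)\le3(\sqrt a-\sqrt b)^2+\int_0^a\log_+\frac u{4b}\,du .$$

For $a\le b$, integrate $\log(b/u)\le2(\sqrt{b/u}-1)$ over $[a,b]$. For $a>b$, integrate $\min(\log(u/b),\log4)\le3(1-\sqrt{b/u})$ over $[b,a]$.

Next, $\pi((\sqrt f-\sqrt b)^2)\le2V$. This is trivial if $b=1$. If $b=\pi f$, the left side equals $2b-2\sqrt b\,\pi(\sqrt f)$, which is at most $2\operatorname{Var}_\pi\sqrt f\le 2V$. Since $\operatorname{Ent}f\le\pi(D(f|b))$, we obtain (10).

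For (11), let $A_k=\{f\ge2^{k+1}\}$, and consider those $k\ge1$ with $\pi(A_k)>0$. Put

$$\ell_k=\ell(\pi(A_k)),\qquad r_k=\max\Big(2,\frac{\ell_k}{k\log2}\Big),\qquad g_k=\tau_{r_k}(2^{-k}f).$$

Then $g_k\ge1$ on $A_k$, and $g_k\le2^{-kr_k}\le e^{-\ell_k}$ on $B$. So $g_k$ is admissible for $(A_k,B)$.

Markov's inequality gives $\pi(A_k)\le b2^{-k-1}$. Hence, for $2^{k+1}\le u\le2^{k+2}$,

$$\log_+\frac u{4b}\le\min(k\log2,\ell_k)\le\frac{2\ell_k}{r_k}.$$

By (7), the integral in (10) is therefore at most

$$4\sum_k\frac{2^k}{r_k}\Phi(\pi(A_k))\le4\beta(B)\sum_k\frac{2^k}{r_k}I(g_k)\le12\beta(B)I(f).\qquad\square$$

**Upper bounds.** Scale $f$ so that $1$ is a median, and put $h=\sqrt f-1$. Then $h_+$ vanishes on $\{f\le1\}$ and $h_-$ vanishes on $\{f\ge1\}$. By (9), (4) and (3),

$$V\le39\beta\big(Q(h_+)+Q(h_-)\big)\le39\beta I(f).$$

Now (11) gives $\operatorname{Ent}f\le246\beta I(f)$.

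For the singleton version, scale so that $f(o)=1$. Both sets above then contain $o$, and $\beta(B)$ is nonincreasing in $B$. The same argument applies with $\beta(\{o\})$ in place of $\beta$.

**Lower bound.** Let $A,B$ be disjoint, with $a=\pi(A)>0$ and $\pi(B)\ge1/2$. Let $g\in\mathcal F$ satisfy $g\ge1$ on $A$. Apply (6) with

$$\phi=\log\Big(1+\frac1{4a}\Big)1_A+\log\Big(1-\frac1{4\pi(B)}\Big)1_B .$$

We have $(1+x/4)^3\ge1+x$ for $x=1/a\ge2$, and $-\log(1-y)\le2y\log2$ for $0\le y\le1/2$. It follows that

$$\tfrac13\Phi(a)\le\operatorname{Ent}g+\tfrac{\log2}2\sup_Bg.\tag{12}$$

The function $(1+a)\ell(a)$ is decreasing and $a\le1/2$, so $\varepsilon_A\le\frac23\Phi(a)$. For admissible $g$, (12) thus gives

$$C_{\rm ent}I(g)\ge\operatorname{Ent}g\ge\frac{1-\log2}3\,\Phi(a)\ge\frac{\Phi(a)}{10}.$$

Hence $\beta\le10C_{\rm ent}$. $\square$

## 4. Birth–death chains

### 4.1 A series law

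We treat all $p\in(0,1]$ together. Define $G_p$ by $G_p(1)=G_p'(1)=0$ and $G_p''(y)=y^{1/p-2}$. Put $D_p(b|a)=aG_p(b/a)$, so that $D_1=D$.

The second derivative of $yG_p(1/y)$ is $y^{-1/p-1}$. Comparing second derivatives in $y=b/a$ shows that

$$I_p(f)=\sum_nc_n\psi_p(f_{n-1},f_n),\qquad\psi_p(a,b)=D_p(b|a)+D_p(a|b),$$

and also that

$$\psi_p(a,b)\ge4(\sqrt a-\sqrt b)^2,\qquad\psi_p(a,b)\le2D_p(b|a)\ \text{ if }b\ge a.\tag{13}$$

Indeed, $y^{1/p-2}+y^{-1/p-1}\ge2y^{-3/2}$ for all $y>0$, and the first summand is the larger one when $y\ge1$.

**Lemma 8.** Let $m<n$ and $x,g_n>0$, with $F_j$ as in (2). Then

$$\min_{g_m,\dots,g_{n-1}>0}\Big\{xg_m+\sum_{j=m+1}^nc_jD_p(g_j|g_{j-1})\Big\}=g_n\,(F_n\circ\dots\circ F_{m+1})(x).$$

The minimum is attained at an increasing sequence.

*Proof.* We have $\partial_aD_p(b|a)=p(1-(b/a)^{1/p})$. Hence $xa+c_jD_p(b|a)$ is minimized at

$$a=b\Big(1+\frac{x}{pc_j}\Big)^{-p}<b .$$

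The minimum value vanishes at $x=0$, and its derivative in $x$ is this value of $a$. So it equals $bF_j(x)$. Now minimize successively in $g_m,g_{m+1},\dots,g_{n-1}$. $\square$

### 4.2 Proof of Theorem 1

Here $p=1$. By (13) and Cauchy–Schwarz,

$$I(g)\ge\frac{4(1-2^{-1/2})^2}{S_n}\ge\frac1{3S_n}\qquad\text{if }g_m\le\tfrac12\text{ and }g_n\ge1.\tag{14}$$

**Part (b), lower bound.** Fix $n>m$. Put $h_j=0$ for $j\le m$ and $h_j=S_{j\wedge n}/S_n$ for $j>m$. Then $Q(h)=2/S_n$, so (5) gives $\bar\pi_nS_n\le4C_P$. Hence $\delta_+\le4C_{\rm ent}$, which we may assume finite.

Let $g$ be the minimizer in Lemma 8 with $x=\kappa_m$ and $g_n=1$, extended by constants outside $[m,n]$. Apply (12) with $A=[n,\infty)$ and $B=(-\infty,m]$, and then (13):

$$\tfrac13\Phi(\bar\pi_n)\le2C_{\rm ent}\sum_{j=m+1}^nc_jD(g_j|g_{j-1})+\tfrac{\log2}2\,\delta_+\kappa_mg_m\le2C_{\rm ent}\kappa_n .$$

Thus $M_+\le6C_{\rm ent}$. The same holds for $M_-$.

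**Part (b), upper bound.** Assume $M<\infty$, and let $g$ be admissible for $(A,\{m\})$. By symmetry we may assume that at least half the mass of $A$ lies to the right of $m$. Let $n$ be the first point of $A$ to the right of $m$. Then

$$\pi(A)\le2\bar\pi_n,\qquad g_n\ge1,\qquad g_m\le\min(\tfrac12,2\bar\pi_n).$$

Lemma 8 and (14) give

$$\kappa_n\le\frac{g_m}{\delta_+}+I(g)\le\frac2{S_n}+I(g)\le7I(g).$$

Therefore $\Phi(\pi(A))\le2\Phi(\bar\pi_n)\le14M\,I(g)$. So $\beta(\{m\})\le14M$, and Theorem 2 gives $C_{\rm ent}\le3500M$.

**Part (a).** Since $\bar\pi_n\to0$, the stated condition is equivalent to $M':=\sup_n\Phi(\bar\pi_n)/\kappa_n<\infty$.

Any composition $K$ of the maps $F_j$ is increasing and concave, with $K(0)=0$. Hence $K(x)\ge\min(1,x/x')K(x')$. It follows that two positive solutions of (1) have bounded ratio, so necessity follows from (b).

Conversely, suppose $M'<\infty$. Let $g$ be admissible for $(A,\{0\})$ and put $n=\min A$. Then $\pi(A)\le\bar\pi_n$ and $g_0\le\min(1/2,\bar\pi_n)$. By Lemma 8,

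$$\Phi(\bar\pi_n)\le M'\kappa_n\le M'\big(\bar\pi_n+I(g)\big).$$

For all large $n$ we have $\ell(\bar\pi_n)\ge2M'$, and then $\Phi(\pi(A))\le\Phi(\bar\pi_n)\le2M'I(g)$. For the finitely many other $n$, use (14) with $m=0$; that estimate does not require $m$ to be a median. Thus $\beta(\{0\})<\infty$, and Theorem 2 applies. $\square$

### 4.3 Examples

**Unit birth rates.** Let the death rates be $a_n\ge2$. Then $c_n=\pi_{n-1}=a_n\pi_n$ and $\pi_n\le\bar\pi_n\le2\pi_n$. With $y_n=\kappa_n/c_n$, Theorem 1(a) says that the MLSI holds exactly when

$$\log(a_1\cdots a_n)=O(a_ny_n),\qquad\text{where }y_{n+1}=\log(1+a_ny_n).$$

By induction, $y_n\ge\log2$. For $a_n=2n$ we get $y_n\sim\log n$, which recovers the known MLSI for the Poisson law.

Now take $a_n=2$ for even $n$ and $a_n=\exp(2^n)$ for odd $n$. The left side is $O(2^n)$, while $y_n\ge2^{n-1}-1$ for even $n$. So the MLSI holds. The log-Sobolev inequality fails for this chain, the rates are far from monotone, and the sufficient condition of [Po] fails because $\theta_n\le3$ for even $n$.

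**Iterated logarithms of every depth occur.** Fix $N$, take $X=\{0,\dots,N\}$, and let $\pi_j=c_j=\epsilon$ for $j\ge1$. As $\epsilon\to0$, we have $m=0$ and $\delta_+$ is constant. By (1), $\kappa_j/\epsilon\sim\log^{(j)}(1/\epsilon)$, the $j$-fold iterated logarithm. Theorem 1(b) gives

$$C_{\rm ent}\asymp_N\frac{\log(1/\epsilon)}{\log^{(N)}(1/\epsilon)}.$$

The Poincaré constant is of order $1$, and the log-Sobolev constant is of order $\log(1/\epsilon)$. A related three-state chain is Münch's counterexample to the Peres–Tetali conjecture [Mü].

## 5. Proof of Theorem 3

Apply (6) with $\phi=\ell(\pi(A))1_A-\log2$, and then the hypothesis. For $g\in\mathcal F$ with $g\ge1$ on $A$, this gives

$$\Phi(\pi(A))\le sI(g)+(d+1)\pi(g).\tag{15}$$

In parts 1 and 2, let $g$ be admissible for $(A,B)$ with $\pi(B)\ge1/2$. Note that $\varepsilon_A\le\min(1/3,\pi(A))$.

**Part 1.** The function $h=(\sqrt g-\sqrt{\varepsilon_A})_+$ vanishes on $B$, and $h^2\ge1/6$ on $A$. Hence $\varepsilon_A\le6\pi(h^2)$. By (3)–(5),

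$$\pi(g)\le2\varepsilon_A+2\pi(h^2)\le14\pi(h^2)\le28C_PI(g).$$

So (15) gives $\beta\le s+28(d+1)C_P$.

If $f$ has median $1$, applying (5) to $(\sqrt f-1)_\pm$ gives $V\le2C_PI(f)$. Then (11) gives $C_{\rm ent}\le12C_P+12\beta$, which proves the claim.

**Part 2.** Choose $\eta\in(0,1)$ with $\alpha:=\log(2-\eta)-d>0$. Choose an integer $N\ge1$ with $3^{1-N}\log(2/\eta)\le\alpha/2$.

Put $G=\min(g,1)^N$. Lemma 5 gives $I(G)\le N^2I(g)$. Also $G=1$ on $A$, and $G\le\varepsilon_A^N\le3^{1-N}\pi(G)$ on $B$.

Apply (6) with $\phi=\log\eta$ on $B$ and $\phi=\log(2-\eta)$ elsewhere. This yields

$$\operatorname{Ent}G\ge\big(\log(2-\eta)-\alpha/2\big)\pi(G)=(d+\alpha/2)\pi(G).$$

The hypothesis now gives $\pi(G)\le(2s/\alpha)I(G)$. Applying (15) to $G$, we obtain

$$\beta\le\big(1+2(d+1)/\alpha\big)N^2s,$$

and Theorem 2 finishes the proof.

For sharpness, take the uniform measure on two points and $I=0$. The hypothesis holds with $d=\log2$, but $C_{\rm ent}=\infty$.

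**Part 3.** By part 1, it suffices to show $C_P<\infty$. This is clear if $X$ is finite. Otherwise choose a nonempty finite set $E$ with $\ell(\pi(X\setminus E))\ge18(d+1)$.

Let $h\ge0$ be bounded and vanish on $E$, with $h_k$ and $v_k$ as in (8). If $v_{k+1}>0$, Lemma 6 for $h_k$ and $A=\{h>2^{k+1}\}$ gives a function $g$ with $\pi(g)\le v_{k+1}+2v_k$. Dividing (15) by $\ell(v_{k+1})$ yields

$$v_{k+1}\le\tfrac{13}4sQ(h_k)+\tfrac1{18}(v_{k+1}+2v_k).$$

This also holds if $v_{k+1}=0$. Multiply by $4^k$ and sum. The last term contributes exactly half of the finite sum $\sum_k4^kv_{k+1}$. So (8) gives $\pi(h^2)\le78sQ(h)$.

Now let $h$ be any bounded function, normalized to vanish at one point of $E$, and put $h_*=\max_E|h|$. By irreducibility, $h_*^2\le C_EQ(h)$ with $C_E$ independent of $h$. Hence

$$\operatorname{Var}_\pi h\le2h_*^2+2\pi\big((|h|-h_*)_+^2\big)\le(2C_E+156s)Q(h).\qquad\square$$

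## 6. Proof of Theorem 4

Here $S_n=\sum_{j=1}^nc_j^{-1}$, $S_0=0$ and $K_0(x)=x$.

**Necessity.** Suppose $\operatorname{Ent}f\le CI_p(f)$. Fix $n\ge1$ and $x\in(0,1]$. Let $g$ be the minimizer in Lemma 8 with $m=0$, extended so that $g=1$ on $[n,\infty)$. Apply (6) with

$$\phi=\log\Big(1+\frac{\pi_0x}{2\bar\pi_n}\Big)1_{[n,\infty)}+\log\Big(1-\frac x2\Big)1_{\{0\}} .$$

Using concavity of the logarithm, the bound $-\log(1-x/2)\le x$, and (13), we get

$$\frac{\pi_0}2\,\bar\pi_n\log\Big(1+\frac x{\bar\pi_n}\Big)\le CI_p(g)+xg_0\le\max(2C,1)K_n(x).$$

Thus $\gamma>0$.

For sufficiency we need a Hardy inequality for $I_p$.

**Lemma 9.** There is $\eta=\eta(p)>0$ with the following property. Let $x>0$ and $w_n\ge0$, and suppose $W_n:=\sum_{j\ge n}w_j\le\eta K_n(x)$ for all $n\ge1$. Then

$$\sum_{n\ge1}w_nf_n\le xf_0+I_p(f)\qquad(f\in\mathcal F).$$

*Proof.* We first show that each $F=F_n$ satisfies

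$$F(y/2+W)\ge F(y)/2+W\qquad\text{for }y>0,\ 0\le W\le\eta F(y).\tag{16}$$

By scaling we may assume $pc_n=1$. The function

$$y\mapsto\frac{F(y/2)/F(y)-1/2}{\min(1,y)}$$

is continuous, and positive by strict concavity of $F$. Its limits at $0$ and $\infty$ are $p/8$ and $2^{p-1}-1/2$. Let $\eta\in(0,1/8]$ be its infimum.

We have $W\le y/2$ and $F'(y)=(1+y)^{-p}\ge1-\min(1,y)$. Hence

$$F(y/2+W)\ge F(y/2)+WF'(y)\ge F(y)/2+W+\big(\eta F(y)-W\big)\min(1,y),$$

which proves (16).

Write $K_n$ for $K_n(x)$. The one-edge case of Lemma 8, followed by (16) with $y=K_{n-1}$, gives

$$\big(\tfrac12K_{n-1}+W_n\big)f_{n-1}+c_nD_p(f_n|f_{n-1})\ge\big(\tfrac12K_n+W_{n+1}\big)f_n+w_nf_n .$$

Sum over $n\ge1$ and use $x/2+W_1\le x$. $\square$

**Sufficiency.** Assume $\gamma>0$. We first show that $\delta:=\sup_n\bar\pi_nS_n$ is finite.

Choose $L>1$ with $\gamma\log(1+L)\ge2$. For $a,b\in[1/L,1]$ we have $D_p(b|a)\le C_{p,L}(a-b)^2$. Test Lemma 8 with $g_j=1/L+(1-1/L)S_j/S_n$. Whenever $L\bar\pi_n\le1$, this gives

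$$2\bar\pi_n\le K_n(L\bar\pi_n)\le\bar\pi_n+C_{p,L}/S_n .$$

This covers all but finitely many $n$, so $\delta<\infty$.

The discrete Hardy inequality [Mi1] states that $\pi((h-h_0)^2)\le4\delta\,\mathcal E(h,h)$. Let $f\in\mathcal F$, normalized by $f_0=1$. Together with (13), the Hardy inequality gives

$$V=\pi((\sqrt f-1)^2)\le\delta I_p(f).$$

Put $b=\max(1,\pi f)$ and $\phi=\log_+(f/(4b))$, so that $\phi_0=0$. By (10),

$$\operatorname{Ent}f\le6V+\pi(f\phi).$$

If $\phi=0$ we are done. Otherwise let $x=\pi(e^\phi-1)>0$. Then $x\le\pi f/(4b)\le1$. Also $x\le V$, because $a/4\le(\sqrt a-1)^2$ for $a\ge4$. Jensen's inequality gives

$$\sum_{j\ge n}\pi_j\phi_j\le\bar\pi_n\log(1+x/\bar\pi_n)\le K_n(x)/\gamma .$$

Apply Lemma 9 with $w_j=\eta\gamma\pi_j\phi_j$ to get $\eta\gamma\,\pi(f\phi)\le V+I_p(f)$. Altogether,

$$\operatorname{Ent}f\le\Big(6\delta+\frac{\delta+1}{\eta\gamma}\Big)I_p(f).\qquad\square$$
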